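\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{definition}

\DeclareMathOperator{\adj}{\mathsf{adj}}
\DeclareMathOperator{\dg}{\mathsf{deg}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Probe}{\mathrm{Probe}}
\newcommand{\patrascu}{P\u{a}tra\c{s}cu}

\title{A Short Proof of the Cell-Probe Lower Bound\\ for Accessible Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Engels, Jo and Liu showed that a data structure for interval graphs in universal interval representation needs $\log_2(n!)+n/(\log n)^{O(t_1+t_2)}$ bits if it answers adjacency queries with $t_1$ probes and degree queries with $t_2$ probes. Their proof combines round elimination, an encoding argument for adaptive probes, and a normal approximation. We prove the same trade-off without any of these. Our argument has two parts:
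\begin{itemize}
\item Noisy block averages of endpoint counts carry $\Omega(1)$ bits per block about the input. To see this, we move a single endpoint.
\item In a memory of small redundancy, this is possible only if many probes go to cells whose number of readers is comparable to the block length. To see this, we erase random cells.
\end{itemize}
Adding up the probes over all block lengths gives the theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A data structure that represents one of $N$ possible objects needs at least $\log N$ bits (all logarithms are binary unless written $\ln$). The space it uses beyond this minimum is its \emph{redundancy}, and it is \emph{succinct} if the redundancy is $o(\log N)$. A basic problem in this area, which goes back to Jacobson~\cite{Jac89}, is to determine how much redundancy fast queries require.

For graphs, the minimum depends on how the vertices are named. Chakraborty, Engels, Jo and Liu~\cite{CEJL23} call a data structure \emph{accessible} if it keeps the names chosen by its user. They studied this notion for interval graphs, for which succinct data structures had been given by Acan et al.~\cite{ACJS21}. When each vertex is named by its left endpoint, they found that adjacency and degree queries are cheap to support separately and expensive to support together. The lower bound is by far the harder half of this separation. This paper answers the following question: \emph{Can the lower bound be obtained by directly counting probes?}

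\subsection{Our Set-up}\label{sec:setup}

We write $[x,y]$ for the set of integers from $x$ to $y$, and $[n]$ for $[1,n]$.

\begin{definition}[\cite{CEJL23}]\label{def:universal}
A \emph{universal interval representation} is a sequence $e=(e_1,\dots,e_n)$ with $e_v\in[v,n]$. It describes the graph on $[n]$ in which two distinct vertices $v,v'$ are adjacent when $[v,e_v]$ and $[v',e_{v'}]$ intersect.
\end{definition}

The query $\adj(v,v')$ asks whether $v$ and $v'$ are adjacent, and $\dg(v)$ asks for the number of neighbors of $v$. For $v<v'$, adjacency means that $v'\le e_v$, so the adjacency answers determine $e$. As there are $n!$ inputs, a data structure of $\log(n!)+r$ bits has redundancy $r$.

\subsection{Our Contribution}\label{sec:contribution}

We give a short, self-contained proof of the main theorem of~\cite{CEJL23}.

\begin{restatable}{theorem}{thmtradeoff}\label{thm:tradeoff}
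Consider a cell-probe data structure with word size $w=\Theta(\log n)$ that stores any $n$-vertex universal interval representation in $\log(n!)+r$ bits, where $r\ge1$. If it answers $\adj$ with $t_1$ probes and $\dg$ with $t_2$ probes, then
\[
r\ge \frac{n}{(\log n)^{O(t_1+t_2)}}.
\]
\end{restatable}

The encoding is arbitrary, and the probes may be fully adaptive.\footnote{The convention $r\ge1$ is implicit in~\cite{CEJL23}, where the case $t_1+t_2>\log n/\log\log n$ is treated as trivial. It matters only when the claimed bound is below two bits: if $r<1$, append an unused bit and apply the theorem.} For comparison, Chakraborty et al.\ achieve constant time with redundancy $O(\sqrt n\log n)$ for $\adj$ alone, and $O(n^{2/3}\log n)$ for $\dg$ alone. We do not revisit those constructions.

Besides the basic rules for entropy, our proof needs only the inequalities of Chebyshev and Pinsker. It never modifies the data structure, and the order in which a query makes its probes plays no role.

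\subsection{Previous techniques}\label{sec:previous}

\patrascu{} and Viola~\cite{PV10} proved that prefix sums of $n$ bits (the \texttt{RANK} problem) require redundancy $n/w^{O(t)}$ for $t$ probes. Their method is \emph{round elimination}. Each round makes the cells read by a set of queries free to access, and an encoding argument shows that an average query then saves $\Omega(1)$ probes. Liu and Yu~\cite{LY20} extended the method to hard queries that depend on the input. The proof in~\cite{CEJL23}, which is the only earlier proof of Theorem~\ref{thm:tradeoff} that we know, builds on both papers. A recent lower bound of Blelloch et al.~\cite{BHKLZ26} for dictionaries also uses round elimination. Viola treated \texttt{RANK} by means of separators, first for non-adaptive probes~\cite{Vio09} and then in general through a sampling lower bound~\cite{Vio23}.

Several of our ingredients come from earlier work. The three queries that verify a prefix count of right endpoints (Proposition~\ref{prop:cert}) are those of~\cite{CEJL23}. Our noisy bits are a smoothed version of the threshold bits used there, following~\cite{PV10}. Revealing the few cells that many queries read is a standard step; see, e.g.,~\cite{Vio09,AGMRS25}. Erasing cells and asking which queries survive is the idea behind Golynski's method~\cite{Gol09} and cell sampling~\cite{PTW10}. Lemma~\ref{lem:han} is a form of Han's inequality~\cite{Han78}. Adding up information over independent coordinates is the usual direct-sum step of information complexity~\cite{BJKS04}, and adding up probes over scales is familiar from dynamic lower bounds~\cite{PD06}. What we contribute is Lemma~\ref{lem:load}, which replaces round elimination, and the averaging that makes its proof short.

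\section{Technical Overview}\label{sec:overview}

In the cell-probe model~\cite{Yao81}, an input $e$ is stored as a string $M=M(e)$ of a fixed number of bits. The string is cut into cells of $w$ bits, of which the last may be shorter. A query is answered by a deterministic algorithm that reads cells adaptively, and its cost is the number of cells read. The rest of this section is informal and is not used in the proofs.

\subsection{The Issue with Round Elimination}

Let $R(i)$ be the number of right endpoints before position $i$. One degree query and two adjacency queries \emph{verify} $R(i)$, but choosing these queries requires knowing $e_i$. For this reason, the proof in~\cite{CEJL23} finds $e_i$ by binary search and compresses the cells that the searches read. The addresses of these cells depend on the input, so the compression has to isolate a single step of the searches. The saving comes from the correlation between endpoint counts in two shifted partitions of $[n]$, which is estimated with the Berry--Esseen theorem.

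We instead erase a set of cells chosen \emph{independently of the input}. Its addresses carry no information, and being able to verify $R(i)$ is enough.

\subsection{Towards a Direct Count}

Call the number of positions $i$ whose verification reads a cell the \emph{load} of that cell. In a tree of partial sums, a node that spans $b$ positions has load about $b$. We show that every data structure of small redundancy has such levels: for each $b$ up to roughly $n/r$, cells of load roughly $b$ receive $\Omega(n)$ probes. Here ``roughly'' hides a factor of $w^{O(1)}$, so there are about $\log(n/r)/\log w$ separate levels. This is the desired bound on the query time.

To find the level for $b$, we cut the positions into blocks of length $b$. For each block we toss a coin whose bias is an average, over the block, of normalized endpoint counts. These coins carry $\Omega(n/b)$ bits about the input. Cells of load far above $b$ are too few to hold that much. A cell of load $u\ll b$ affects a bias by $O(u/b)$, and information is \emph{quadratic} in a change of bias, so such cells also contribute little in total. The information must therefore come from the loads in between.

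\section{Preliminaries}\label{sec:prelim}

From now on the input $e$ is uniformly random. Thus the $e_v$ are independent, and $e_v$ is uniform on $[v,n]$. The memory $M$ and the input determine each other, so $H(M)=\log(n!)$.

\paragraph{Terminology for probes.}
For $i\in[n]$, let $R(i)=|\{v: e_v<i\}|$. Let $\Probe(i)$ be the set of cells read, on input $e$, by the queries
\[
\dg(i),\qquad \adj(i,e_i),\qquad \adj(i,e_i+1).
\]
We omit the second query if $e_i=i$ and the third if $e_i=n$. Then $|\Probe(i)|\le t$, where $t=2t_1+t_2$.

\begin{proposition}\label{prop:cert}
If the memory of an input $e'$ agrees with $M(e)$ on the set $\Probe(i)$ defined by $e$, then $e$ and $e'$ have the same value of $R(i)$.
\end{proposition}
\begin{proof}
The queries above run identically on both memories. The adjacency answers force $e'_i=e_i$, and the degree of $i$ is the same in both graphs. Exactly $e_i$ intervals start at or before $e_i$, and all of them meet $[i,e_i]$ except the $R(i)$ that end before $i$. Discounting $i$ itself, we get $R(i)=e_i-1-\dg(i)$.
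\end{proof}

The \emph{load} of a cell $c$ is $u_c=|\{i\in[n]: c\in\Probe(i)\}|$. Loads depend on the input, and every input satisfies
\begin{equation}\label{eq:total}
\sum_c u_c\le nt.
\end{equation}

\paragraph{Useful lemmas.}
Entropy $H$, mutual information $I$ and Kullback--Leibler divergence $D$ are measured in bits; see~\cite{CT06}. Recall that $I(X;Y)$ is the average, over the values $y$ of $Y$, of the divergence of the law of $X$ given $Y=y$ from the law of $X$. By \emph{Pinsker's inequality}, two distributions that differ by at least $\delta$ on some event have divergence at least $2\delta^2$. In the other direction, applying $\ln x\le x-1$ to the divergence between Bernoulli distributions with means $p$ and $q$ gives
\begin{equation}\label{eq:quadratic}
D(p\,\|\,q)\le\frac{(p-q)^2}{q(1-q)\ln 2}\le 8(p-q)^2
\qquad\text{for } \tfrac14\le q\le\tfrac34 .
\end{equation}
The next lemma is where small redundancy is exploited. For a set $A$ of cells, $M_{-A}$ denotes the contents of the cells outside $A$.

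\begin{lemma}\label{lem:han}
For every fixed partition $A_1,\dots,A_m$ of the cells and every discrete random variable $T$,
\[
I(T;M)\le mr+\sum_{a=1}^m I(T;M\mid M_{-A_a}).
\]
\end{lemma}
\begin{proof}
Let $M_a$ be the contents of $A_a$, and let $s_a$ be its length in bits. The string $M_{-A_a}$ has $H(M)+r-s_a$ bits, so $H(M\mid M_{-A_a})=H(M)-H(M_{-A_a})\ge s_a-r$. Hence
\[
\sum_a H(M\mid M_{-A_a})\ge H(M)-mr .
\]
Since conditioning cannot increase entropy, we also have
\[
\sum_a H(M\mid M_{-A_a},T)\le\sum_a H(M_a\mid M_1,\dots,M_{a-1},T)=H(M\mid T).
\]
Subtract the second inequality from the first.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\thmtradeoff*

We prove that $r\ge n/w^{O(t)}$. We may take $n$ to be sufficiently large, and $t\ge1$ because the answers depend on the input. We may also assume that $t\le w$ and $r\le n/w^6$, since otherwise the bound is immediate. The theorem follows from one lemma, which we prove in Section~\ref{sec:load}.

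\begin{lemma}[Load at Every Scale]\label{lem:load}
For every integer $b$ with $1\le b\le n/(rw^6)$,
\[
\E\Biggl[\,\sum_{c\,:\,u_c\le w^6b} u_c\min\Bigl\{1,\frac{u_c}{b}\Bigr\}\Biggr]\ge 2^{-17}n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Sum Lemma~\ref{lem:load} over all $b=1,2,4,\dots$ in its range. There are at least $\log(n/(rw^6))$ such values. Fix an input and a cell of load $u\ge1$. The values $b\ge u$ contribute $u^2/b$ each, which is at most $2u$ in total. At most $6\log w+1$ values satisfy $u/w^6\le b<u$, and they contribute $u$ each. Smaller values contribute nothing. By~\eqref{eq:total},
\[
2^{-17}\,n\log\frac{n}{rw^6}\le(6\log w+3)\,nt .
\]
Thus $\log(n/r)=O(t\log w)$, as required.
\end{proof}

\subsection{Proving the Load at Every Scale}\label{sec:load}

Fix $b$ as in Lemma~\ref{lem:load}; in particular, $b\le n/16$. Let $k=\lfloor n/(2b)\rfloor-2$, so that $n/4\le kb\le n/2$. The \emph{blocks} are $B_j=[jb+1,(j+1)b]$ for $j\in[k]$. The \emph{window} of a position $i\in B_j$ is $W_i=[i-b,i+b-1]$. It contains all of $B_j$, and its elements lie between $1$ and $n/2$. The number of right endpoints in it is
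\[
N_i=|\{v:e_v\in W_i\}|=R(i+b)-R(i-b).
\]
Let $\mu_i=\E[N_i]$, and define
\[
X_i=\frac12+\frac{N_i-\mu_i}{16\sqrt b}\quad\text{truncated to lie between $\tfrac14$ and $\tfrac34$},
\qquad\qquad
p_j=\frac1b\sum_{i\in B_j}X_i .
\]
Given $e$, draw independent bits $T_1,\dots,T_k$ with $\Pr[T_j=1\mid e]=p_j$, and let $T=(T_1,\dots,T_k)$. The following lemma is proved in Section~\ref{sec:mutual}.

\begin{restatable}[Mutual Information]{lemma}{lemmutual}\label{lem:mutual}
$I(T;M)=I(T;e)\ge 2^{-14}\,n/b$.
\end{restatable}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
We bound $I(T;M)$ from above in terms of the loads. Call a cell \emph{heavy} if its load exceeds $w^6b$, and \emph{light} otherwise. Let $P$ be the list of addresses and contents of the heavy cells, in order of address. By~\eqref{eq:total} and $t\le w$, it has at most $n/(w^5b)$ entries, each of $w+O(\log n)=O(w)$ bits. Since also $r\le n/(w^6b)$,
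\begin{equation}\label{eq:heavy}
r+H(P)=O\Bigl(\frac{n}{w^4b}\Bigr).
\end{equation}

For a light cell $c$, let $\lambda_{j,c}$ be the fraction of positions $i\in B_j$ with $c\in\Probe(i-b)\cup\Probe(i+b)$. For a heavy cell, let $\lambda_{j,c}=0$. A given position occurs as $i\pm b$ at most once as $i$ ranges over one block, and at most twice as $i$ ranges over all blocks. So, on every input,
\begin{equation}\label{eq:lambda}
\lambda_{j,c}\le\min\Bigl\{1,\frac{u_c}{b}\Bigr\},\qquad
\sum_j\lambda_{j,c}\le\frac{2u_c}{b},\qquad
\sum_c\lambda_{j,c}\le 2t .
\end{equation}

\begin{claim}\label{cl:erase}
For every fixed set $A$ of cells,
\[
I(T;M\mid M_{-A})\le H(P)+2\E\Biggl[\sum_j\Bigl(\sum_{c\in A}\lambda_{j,c}\Bigr)^2\Biggr].
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:erase}]
Let $V=(M_{-A},P)$, which is a function of $M$, and let $q_j=\E[p_j\mid V]$. Fix an input, and suppose that $\Probe(i-b)\cup\Probe(i+b)$ contains no light cell of $A$. Then $V$ records the contents of every cell in this union. By Proposition~\ref{prop:cert}, all inputs with the same value of $V$ have the same $N_i$, and so $X_i=\E[X_i\mid V]$. For any other $i$, these two numbers differ by at most $1/2$. Averaging over $i\in B_j$ gives
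\[
|p_j-q_j|\le\frac12\sum_{c\in A}\lambda_{j,c}.
\]
The bits $T_j$ are independent given $M$, and $1/4\le q_j\le3/4$. Subadditivity of entropy and~\eqref{eq:quadratic} therefore give
\[
I(T;M\mid V)\le\sum_j I(T_j;M\mid V)=\sum_j\E\bigl[D(p_j\,\|\,q_j)\bigr]\le 8\sum_j\E\bigl[(p_j-q_j)^2\bigr].
\]
Finally, $I(T;M\mid M_{-A})\le H(P)+I(T;M\mid V)$ by the chain rule.
\end{proof}

Let $m=w^3$. For every partition $A_1,\dots,A_m$ of the cells, Lemma~\ref{lem:han} and Claim~\ref{cl:erase} give
\[
I(T;M)\le m\bigl(r+H(P)\bigr)+2\E\Biggl[\sum_j\sum_{a=1}^m\,\sum_{c,c'\in A_a}\lambda_{j,c}\lambda_{j,c'}\Biggr].
\]
Average this inequality over the partition obtained by placing each cell independently in a uniformly random part. None of $T$, $P$ and $\lambda_{j,c}$ depends on the partition, and two distinct cells share a part with probability $1/m$. Hence
\[
I(T;M)\le m\bigl(r+H(P)\bigr)+\frac2m\E\Biggl[\sum_j\Bigl(\sum_c\lambda_{j,c}\Bigr)^2\Biggr]+2\E\Biggl[\sum_{c\text{ light}}\sum_j\lambda_{j,c}^2\Biggr].
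\]
The first term is $O(n/(wb))$ by~\eqref{eq:heavy}. By~\eqref{eq:lambda}, the second is at most $8t^2k/m=O(n/(wb))$, and $\sum_j\lambda_{j,c}^2\le(2u_c/b)\min\{1,u_c/b\}$. Multiplying by $b$ and applying Lemma~\ref{lem:mutual}, we obtain
\[
2^{-14}n\le O\Bigl(\frac nw\Bigr)+4\E\Biggl[\sum_{c\text{ light}}u_c\min\Bigl\{1,\frac{u_c}{b}\Bigr\}\Biggr].
\]
For large $n$ the term $O(n/w)$ is at most $2^{-15}n$, and the lemma follows.
\end{proof}

\subsection{Bounding the Mutual Information}\label{sec:mutual}

It remains to show that $T$ reveals enough about the input. This step does not involve the data structure.

\lemmutual*

\begin{proof}
Consider a window $W_i$. If $v>n/2$, then $e_v\notin W_i$. Otherwise $e_v$ is uniform on at least $n/2$ values, so $\Pr[e_v\in W_i]\le 4b/n\le1/4$. As $N_i$ is a sum of independent indicators, $\Var[N_i]\le\mu_i\le(n/2)(4b/n)=2b$. By Chebyshev's inequality and a union bound, every $v$ satisfies
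\begin{equation}\label{eq:good}
\Pr\bigl[\,e_v\notin W_i\ \text{ and }\ |N_i-\mu_i|\le3\sqrt b\,\bigr]\ge1-\frac14-\frac29>\frac12 .
\end{equation}

Fix a position $x\in B_j$ and a vertex $v\le x$, and overwrite $e_v$ with $x$. By independence, the new input is distributed as $e$ conditioned on $e_v=x$. For each $i\in B_j$ we have $x\in W_i$, so neither $N_i$ nor $X_i$ decreases. On the event in~\eqref{eq:good}, $N_i$ grows by one and stays within $4\sqrt b$ of $\mu_i$. The truncation then has no effect, and $X_i$ grows by $1/(16\sqrt b)$. Taking expectations and averaging over $i\in B_j$ gives
\[
\Pr[T_j=1\mid e_v=x]-\Pr[T_j=1]\ge\frac1{32\sqrt b}.
\]
By Pinsker's inequality, the law of $T$ given $e_v=x$ has divergence at least $1/(512b)$ from the law of $T$. Since $\Pr[e_v=x]\ge1/n$, the value $x$ contributes at least $1/(512bn)$ to $I(T;e_v)$.

The blocks contain at least $n/4$ positions $x$, and each allows $x$ choices of $v$. So there are at least $n^2/32$ such pairs $(v,x)$, and all other pairs contribute nonnegative amounts. Using the independence of the $e_v$ once more,
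\[
I(T;e)=\sum_vH(e_v)-H(e\mid T)\ge\sum_v I(T;e_v)\ge\frac{n^2}{32}\cdot\frac1{512\,bn}=2^{-14}\,\frac nb .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:tradeoff}.

\paragraph{Remark.}
The proof gives $r\ge n/w^{O(t_1+t_2)}$ for every word size $w=\Omega(\log n)$. Also, the query algorithms enter only through Proposition~\ref{prop:cert} and the bound $|\Probe(i)|\le t$. The theorem therefore holds for nondeterministic probes, or \emph{certificates}~\cite{WY14}: it is enough that, on each input, each adjacency answer is determined by some $t_1$ cells and each degree by some $t_2$ cells.

\end{document}
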